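\documentclass[12pt, reqno, a4paper]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\Comod}{Comod}
\newcommand{\aut}{\mathsf{aut}}

\begin{document}

\title[Manin's Hopf algebra of a self-injective algebra]{Manin's Hopf algebra of a self-injective algebra and Amitsur's conjecture for comodule algebras}
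\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe Manin's universal coacting Hopf algebra $\aut(A)$ for every self-injective algebra $A$ of finite dimension at least $4$ over an arbitrary field. We present $\aut(A)$ by quadratic relations, construct a linear basis, classify the simple comodules and prove that the monoidal category of comodules is the same for all such $A$. As an application we construct a $43$-dimensional associative comodule algebra with PI-exponent $22+2\sqrt{110}$. Thus the analog of Amitsur's conjecture, which is known for gradings by arbitrary groups, fails for coactions of Hopf algebras. We also show that no effective description is possible for all finite dimensional algebras: there is a local algebra $A$ with radical cube zero such that $\aut(A)$ has an unsolvable word problem.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

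All the quantum symmetries of a finite dimensional algebra $A$ are encoded in one Hopf algebra. Coactions of a Hopf algebra $H$ on $A$ correspond to homomorphisms $\aut(A)\to H$, where $\aut(A)$ is the universal coacting Hopf algebra of Manin~\cite{Manin}. Its definition by generators and relations says little about it. One has to invert a matrix of generators, then the transpose of the inverse, and so on indefinitely, and it is not even clear which of the original generators remain linearly independent. Agore, Gordienko and Vercruysse~\cite{AGV} single out the description of $\aut(A)$ and of its quotients as the key to the classification of comodule algebra structures on $A$, and they remark that the problem appears to be wild. This led them to classify coactions up to support equivalence and to attach a universal Hopf algebra to each equivalence class.

Several relatives of $\aut(A)$ are well understood. Tambara~\cite{Tambara} described the universal coacting \textit{bialgebra} of a finite dimensional algebra and identified its comodules with chain complexes. The free Hopf algebra on a matrix coalgebra was introduced by Takeuchi~\cite{Takeuchi}, a basis for it is due to Nichols~\cite{Nichols}, and its Grothendieck ring was found by Chirvasitu~\cite{Chirvasitu}. Raedschelders and Van den Bergh~\cite{RVdB} treated the graded version of Manin's construction for Koszul Artin--Schelter regular algebras. If $A$ is semisimple and the coactions are required to preserve a suitable linear function, one obtains the quantum automorphism groups studied by Banica~\cite{Banica} and Mrozinski~\cite{Mrozinski}. Gordienko and Pekarsky~\cite{GP} classified the quantum symmetries of the two-dimensional algebras $F\times F$ and $F[x]/(x^2)$. We know of no earlier description of $\aut(A)$ itself for such basic algebras as $F^n$, $n\geqslant4$, or $F[x]/(x^n)$, $n\geqslant 4$.

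In this paper we solve the problem for all self-injective algebras of dimension at least~$4$. This class contains, apart from the small dimensions, all semisimple algebras, all finite dimensional Hopf algebras and, more generally, all Frobenius algebras. We present $\aut(A)$ by quadratic relations (Theorem~\ref{TheoremUniversal}) and give a linear basis of it (Theorem~\ref{TheoremBasis}). The simple comodules are indexed by the finite sequences of non-negative integers $a_1,\dots,a_{2k}$ which are alternately even and odd, and the Grothendieck ring is a free ring (Theorem~\ref{TheoremSimple}). The monoidal category of comodules depends neither on the multiplication in $A$ nor on $\dim A$. Moreover, this characterizes self-injectivity: an algebra of dimension at least $4$ is self-injective if and only if it corresponds to $F^4$ under a monoidal equivalence between the comodule categories (Corollary~\ref{CorollaryCharacterization}).

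The idea is to use more generators than the definition suggests. Starting from the regular module, we take duals alternately over $A$ and over the base field. If $A$ is self-injective, all the resulting modules are projective, and the evaluation and coevaluation maps between their tensor products obey the rules of Temperley--Lieb diagrams. As in~\cite{RVdB}, the Hopf algebra is then reconstructed from these tensor products and maps. The main difficulty is to show that no unexpected relations appear. We reduce this, by an argument modeled on Bergman's diamond lemma~\cite{Bergman}, to the injectivity of the maps in a sequence of iterated cokernels. Such sequences are familiar from reflection functors~\cite{DlabRingel} and from the continuants studied by Coulembier and Etingof~\cite{CE}. Here $A$ need not be semisimple, and we prove the injectivity by a dimension estimate (Lemma~\ref{LemmaInjective}).

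The same proofs describe the universal Hopf algebra for the coactions that fix a given family of full idempotents, and we work in this generality from the start. This is needed for our main application, which concerns polynomial identities. Bahturin's analog of Amitsur's conjecture states that the PI-exponent of a finite dimensional associative $H$-module algebra in characteristic $0$ is an integer; see~\cite[Section~5.4]{AGV}. Actions on finite dimensional algebras are a special case of coactions, and so are gradings by arbitrary groups, for which the exponent is an integer by a theorem of Gordienko~\cite{GordienkoCostability}. Non-integer exponents were known for semigroup gradings~\cite{GordienkoSemigroup, GJJ}, where there is no antipode. In Theorem~\ref{TheoremExponent} we show that the antipode does not suffice: there is a comodule algebra over a Hopf algebra with an irrational PI-exponent. This coaction is not equivalent to any action, so the conjecture for actions is not affected. As a further application, every self-injective algebra of dimension at least $4$ turns out to be $H$-simple for some Hopf algebra $H$. Hence weak finiteness of $H$ cannot be dropped from Skryabin's theorem~\cite{Skryabin} that finite dimensional $H$-simple comodule algebras are Frobenius.

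Finally, we prove that for general algebras the problem is wild in a precise sense. The group algebra of any finitely presented group is a retract of $\aut(A)$ for a suitable local algebra $A$, so that the word problem in $\aut(A)$ can be unsolvable (Theorem~\ref{TheoremWild}).

The paper is organized as follows.

Section~\ref{SectionPreliminaries} collects the facts on duals of equivariant modules that we need. In Sections~\ref{SectionWords} and~\ref{SectionPresentation} we construct the universal Hopf algebra by generators and relations. Section~\ref{SectionExactness} contains the main technical lemma, and in Section~\ref{SectionBasis} we obtain the basis. Monoidal equivalences and simple comodules are the subject of Section~\ref{SectionComodules}. In Section~\ref{SectionCosupport} we compare coactions with actions, in Section~\ref{SectionPI} we calculate the irrational PI-exponent, and in Section~\ref{SectionWild} we deal with algebras that are not self-injective.

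\section{Preliminaries}\label{SectionPreliminaries}

The base field $F$ is arbitrary. Unless another ring is indicated, $\otimes$, $\Hom$ and $\dim$ refer to $F$, and $Y^*=\Hom(Y,F)$. Algebras are associative and unital, comodules are right comodules, and a \textit{coaction} of a Hopf algebra $H$ on an algebra $A$ is a comodule structure $\rho\colon A\to A\otimes H$ which is a unital algebra homomorphism. The antipode $S$ is not assumed to be bijective. An ideal of $A$ is \textit{costable} if it is a subcomodule, and $A$ is \textit{$H$-simple} if its only costable ideals are $0$ and $A$.

For a finite dimensional algebra $A$ we denote by $\aut(A)$ the Hopf algebra coacting on $A$ such that each coaction of a Hopf algebra $H$ on $A$ is induced by a unique Hopf algebra homomorphism $\aut(A)\to H$. The \textit{cosupport} of a coaction $\rho$ is the subalgebra
$$\{(\id\otimes\varphi)\rho\mid\varphi\in H^*\}\subseteq\End(A),$$
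and the cosupport of an action of $H$ is the image of $H$ in $\End(A)$. Two (co)actions on $A$ are \textit{support equivalent} via $\id_A$ if their cosupports coincide~\cite{AGV}.

If $Y$ is a finite dimensional comodule, the antipode makes $Y^*$ a comodule such that the maps $Y^*\otimes Y\to F$ and $F\to Y\otimes Y^*$ are colinear. Then $\Hom(Y,Y')=Y'\otimes Y^*$ is a comodule for every comodule $Y'$, and
\begin{equation}\label{EqAdjunction}
Y''\to\Hom(Y,Y')\text{ is colinear}\iff Y''\otimes Y\to Y'\text{ is colinear}
\end{equation}
for maps corresponding to each other. In particular, the left kernel of a colinear map $Y''\otimes Y\to Y'$ is a subcomodule of $Y''$.

A module over a comodule algebra $A$ is \textit{equivariant} if it is a comodule and the action map is colinear. The tensor product over $A$ of an equivariant right module and an equivariant left module is a quotient comodule of their tensor product over $F$.

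\begin{lemma}\label{LemmaDuals}
Let $A$ be a finite dimensional $H$-comodule algebra, and let $Q$ and $P$ be finite dimensional equivariant left and right $A$-modules, respectively.
\begin{enumerate}
\item The right module $Q^*$ is equivariant. The evaluation $Q^*\otimes_AQ\to F$ and the representation $A\to\End(Q)=Q\otimes Q^*$ are colinear.
\item The left module $\Hom_A(P,A)$ is equivariant and the evaluation $\Hom_A(P,A)\otimes P\to A$ is colinear. If $P$ is projective, the element of $P\otimes_A\Hom_A(P,A)\cong\End_A(P)$ corresponding to $\id_P$ is coinvariant.
\end{enumerate}
\end{lemma}
\begin{proof}
The first part is immediate from~\eqref{EqAdjunction}. Again by~\eqref{EqAdjunction}, the map $\Hom(P,A)\to\Hom(P\otimes A,A)$ sending $f$ to $p\otimes a\mapsto f(pa)-f(p)a$ is colinear. Its kernel $\Hom_A(P,A)$ is therefore a subcomodule, and the action of $A$ on it, the evaluation and the map $P\otimes_A\Hom_A(P,A)\to\End(P)$ are colinear. For projective $P$ the last map is injective, and $\id_P\in\End(P)$ is coinvariant.
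\end{proof}

A finite dimensional algebra $A$ is \textit{self-injective} if the regular right module is injective. This condition is left-right symmetric and Morita invariant, and under it the $F$-dual of a progenerator is again a progenerator. The algebra $A$ is \textit{Frobenius} if $A^*\cong A$ as left (equivalently, right) modules. Semisimple algebras are Frobenius and Frobenius algebras are self-injective; see~\cite[Chapter~6]{Lam}.

Denote by $\tau(A)$ the image of the evaluation $\Hom_A(A^*,A)\otimes A^*\to A$, that is, the trace ideal of the right module $A^*$.

\begin{corollary}\label{CorollaryTrace}
The ideal $\tau(A)$ is costable under every coaction on $A$. One has $\tau(A)=A$ if and only if $A$ is self-injective.
\end{corollary}
\begin{proof}
The first assertion follows from Lemma~\ref{LemmaDuals}. The equality $\tau(A)=A$ means that $A$ is a direct summand of a sum of copies of the injective cogenerator $A^*$.
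\end{proof}

\section{The universal Hopf algebra of a self-injective algebra}

\subsection{Words, cups and caps}\label{SectionWords}

Fix a finite nonempty set $C$ of \textit{colours}.

\begin{definition}
An \textit{admissible algebra} is a finite dimensional self-injective algebra $A$ together with orthogonal idempotents $e_c$, $c\in C$, such that $\sum_ce_c=1$ and, for every $c\in C$, we have $Ae_cA=A$ and the algebra $A_c:=e_cAe_c$ has dimension at least $4$.
\end{definition}

If there is only one colour, an admissible algebra is just a self-injective algebra of dimension at least $4$.

Let $A$ be admissible. Define right $A$-modules $P_i^c$ and left $A$-modules $Q_i^c$, $i\geqslant0$, by
$$P_0^c:=e_cA,\qquad Q_i^c:=\Hom_A(P_i^c,A),\qquad P_{i+1}^c:=(Q_i^c)^*.$$
Thus $Q_0^c=Ae_c$. We drop the superscript when only one colour is involved. Both dualities preserve progenerators and their endomorphism algebras. Hence $P_i$ is an $(A_c,A)$-bimodule, $Q_i$ is an $(A,A_c)$-bimodule, and
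$$P_i\otimes_AQ_i\cong A_c,\qquad Q_i\otimes_{A_c}P_i\cong A.$$
In particular, $-\otimes_AQ_i$ is an equivalence from right $A$-modules to right $A_c$-modules.

Put $X^c_{2i}:=P^c_i$ and $X^c_{2i+1}:=Q^c_i$. In a tensor product of these modules, the product to the right of a $P$ is always taken over $A$ and the product to the right of a $Q$ over $F$. For each colour we have the \textit{cups}
$$F\to P_i\otimes_AQ_i,\quad 1\mapsto\id_{P_i},\qquad\qquad A\to Q_i\otimes P_{i+1}=\End(Q_i),$$
and the \textit{caps}, which are the evaluations
$$Q_i\otimes P_i\to A,\qquad\qquad P_{i+1}\otimes_AQ_i\to F.$$
So a cup takes values in $X_a\otimes X_{a+1}$ and a cap is defined on $X_{a+1}\otimes X_a$. They satisfy the usual identities for dual modules: the compositions
\begin{equation}\label{EqZigzag}
X_a\to X_a\otimes X_{a+1}\otimes X_a\to X_a,\qquad X_{a+1}\to X_{a+1}\otimes X_a\otimes X_{a+1}\to X_{a+1}
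\end{equation}
are the identity maps.

A \textit{partial word} is a sequence $w=X_{a_1}^{c_1}\cdots X_{a_k}^{c_k}$ of formal letters in which $a_1,a_3,\dots$ are even and $a_2,a_4,\dots$ are odd. We write $|w|=k$ and call $w$ a \textit{word} if $k$ is even. Let $M(w)=M_A(w)$ be the corresponding tensor product of modules, with $M(\varnothing)=F$. It is a right $A$-module if $|w|$ is odd. For words we have $M(ww')=M(w)\otimes M(w')$.

A pair of adjacent letters of $w$ is an \textit{ascent} if it has the form $X_a^cX_{a+1}^c$ and a \textit{descent} if it has the form $X_{a+1}^cX_a^c$. Deleting such a pair $s$ gives a partial word $w/s$. Cups and caps induce maps
$$\iota_s\colon M(w/s)\to M(w)\ \text{ for an ascent }s,\qquad \pi_t\colon M(w)\to M(w/t)\ \text{ for a descent }t.$$
For a word $w$ as above put $w^\vee:=X_{a_k+1}^{c_k}\cdots X_{a_1+1}^{c_1}$. This is again a word. Nested caps and cups give maps $\ev\colon M(w^\vee w)\to F$ and $\coev\colon F\to M(ww^\vee)$. We shall use the following properties.
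\begin{enumerate}
\item[(W1)] Cups and caps at disjoint pairs of letters commute.
\item[(W2)] If an ascent $s$ and a descent $t$ have a letter in common, then $w/s=w/t$ and $\pi_t\iota_s=\id$.
\item[(W3)] The map $\ev$ identifies $M(w^\vee)$ with $M(w)^*$, and $\coev(1)$ is the canonical element. Ascents of $w$ correspond to descents of $w^\vee$ and vice versa, and the transposes $\iota_s^*$ and $\pi_t^*$ are the cap and the cup at the corresponding pairs of $w^\vee$.
\end{enumerate}
The first is clear, the second is~\eqref{EqZigzag}, and the third follows by repeated use of~\eqref{EqZigzag}. Finally, put
$$E(w):=M(w)\Big/\sum_s\im\iota_s,\qquad Z(w):=\bigcap_t\ker\pi_t\subseteq M(w),$$
where $s$ runs over the ascents and $t$ over the descents of $w$.

\subsection{Generators and relations}\label{SectionPresentation}

Let $A$ and $B$ be admissible algebras with the same set of colours. Consider the space
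$$T:=\bigoplus_{w\text{ a word}}M_A(w)^*\otimes M_B(w)$$
and write $[\xi,x]$ for $\xi\otimes x$. The product $[\xi,x][\xi',x']:=[\xi\otimes\xi',x\otimes x']$ makes $T$ the tensor algebra on the sum of the components with $|w|=2$. The \textit{relations attached to a word $w$} are the linear combinations of the elements
\begin{equation}\label{EqRelations}
[\xi,\iota_sy]-[\iota_s^*\xi,y],\qquad [\pi_t^*\zeta,x]-[\zeta,\pi_tx],
\end{equation}
where $s$ is an ascent and $t$ is a descent of $w$, $\xi\in M_A(w)^*$, $y\in M_B(w/s)$, $\zeta\in M_A(w/t)^*$ and $x\in M_B(w)$. The relations attached to all words span an ideal $I$ of $T$. It is generated by those with $|w|\leqslant4$, which have degree at most $2$ in the generators. Define
$$K(A,B):=T/I,\qquad K(A):=K(A,A).$$
In $K(A,B)$ we have $[\xi,fx]=[f^*\xi,x]$ for every composition $f$ of cups and caps.

For admissible $A,B,B'$ define
\begin{gather*}
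\Delta\colon K(A,B')\to K(A,B)\otimes K(B,B'),\qquad [\xi,x]\mapsto\sum_i[\xi,x_i]\otimes[\xi_i,x],\\
\varepsilon\colon K(A)\to F,\quad[\xi,x]\mapsto\xi(x),\qquad\quad S\colon K(A,B)\to K(B,A),\quad[\xi,x]\mapsto[x,\xi].
\end{gather*}
Here $(x_i)$ and $(\xi_i)$ are dual bases of $M_B(w)$ and $M_B(w)^*$. In the definition of $S$ we use (W3) to regard $x$ as an element of $M_B(w^\vee)^*$ and $\xi$ as an element of $M_A(w^\vee)$.

\begin{proposition}\label{PropositionCogroupoid}
These maps make the algebras $K(A,B)$ a cogroupoid in the sense of~\cite{Bichon}. In other words, $\Delta$ and $\varepsilon$ are algebra homomorphisms satisfying the coassociativity and counit laws, and for $h\in K(A)$ with $\Delta h=h_{(1)}\otimes h_{(2)}\in K(A,B)\otimes K(B,A)$ we have
$$h_{(1)}S(h_{(2)})=\varepsilon(h)1,\qquad S(h_{(1)})h_{(2)}=\varepsilon(h)1.$$
In particular, $K(A)$ is a Hopf algebra.
\end{proposition}
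\begin{proof}
If $f\colon M(v)\to M(w)$ is a cup or a cap and $(y_j)$, $(\zeta_j)$ are dual bases for $M_B(v)$, then $\sum_ix_i\otimes f^*\xi_i=\sum_jfy_j\otimes\zeta_j$. This shows that $\Delta$ is well defined. The same is obvious for $\varepsilon$ and follows from (W3) for $S$. Multiplicativity, coassociativity and the counit law hold already in $T$. For $h=[\xi,x]$ we have
\begin{align*}
\sum_i[\xi,x_i][x,\xi_i]&=[\xi\otimes x,\coev(1)]=[\coev^*(\xi\otimes x),1]=\xi(x)1,\\
\sum_i[x_i,\xi][\xi_i,x]&=[\ev^*(1),\xi\otimes x]=[1,\ev(\xi\otimes x)]=\xi(x)1,
\end{align*}
which are the two antipode identities.
\end{proof}

For every word $w$ the formula $x\mapsto\sum_ix_i\otimes[\xi_i,x]$ makes $M(w)$ a $K(A)$-comodule, and all cups and caps between these comodules are colinear. Now
$$A=\bigoplus_{c,c'}e_cAe_{c'}=\bigoplus_{c,c'}M(P_0^cQ_0^{c'}).$$
The nonzero components of the multiplication of $A$ are caps, and the maps $1\mapsto e_c$ are cups. So we obtain a coaction $\rho_A$ of $K(A)$ on $A$ with $\rho_A(e_c)=e_c\otimes1$.

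\begin{theorem}\label{TheoremUniversal}
Let $\rho$ be a coaction of a Hopf algebra $H$ on an admissible algebra $A$ such that $\rho(e_c)=e_c\otimes1$ for all $c$. Then there is a unique Hopf algebra homomorphism $\varphi\colon K(A)\to H$ with $\rho=(\id\otimes\varphi)\rho_A$. In particular, if there is only one colour, then $K(A)=\aut(A)$.
\end{theorem}
\begin{proof}
The module $P_0^c=e_cA$ is $H$-equivariant. By Lemma~\ref{LemmaDuals} and induction, all $P_i^c$ and $Q_i^c$ are $H$-equivariant, and all cups and caps are colinear. Thus each $M(w)$ acquires an $H$-comodule structure $\rho_w$. The map $[\xi,x]\mapsto(\xi\otimes\id)\rho_w(x)$ kills the relations~\eqref{EqRelations} and preserves products and coproducts. So it defines a Hopf algebra homomorphism $\varphi$. The identification $Ae_{c'}\cong\Hom_A(e_{c'}A,A)$ and the multiplication $e_cA\otimes_AAe_{c'}\to e_cAe_{c'}$ are colinear, whence $\rho=(\id\otimes\varphi)\rho_A$.

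For uniqueness we show that $K(A)$ coincides with its Hopf subalgebra $K'$ generated by the matrix coefficients of $A$. The class $\mathcal S$ of finite dimensional comodules with coefficients in $K'$ is closed under tensor products, duals, subcomodules and quotients. Write $M_{ij}$ for $M(P_i^cQ_j^{c'})$ with arbitrary colours $c,c'$. We have $M_{00}\in\mathcal S$ and $M_{ij}^*\cong M_{j+1,i}$. Hence $M_{ii},M_{i+1,i}\in\mathcal S$ for all $i$. For suitable colours there are a cap and a cup
$$M_{i,j+1}\otimes M_{j+1,j}\to M_{ij},\qquad M_{ij}\to M_{ii}\otimes M_{i+1,j}.$$
The first map is surjective because $P_{j+1}$ is a generator. The second is injective because $Q_i$ is faithful and the modules $P_i$, $Q_j$ are flat. By induction on $|i-j|$, the first map gives $M_{ij}\in\mathcal S$ for $i>j$, and the second for $i<j$. The coefficients of the $M_{ij}$ generate $K(A)$, so $K'=K(A)$.
\end{proof}

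\subsection{Linear relations between cups}\label{SectionExactness}

So far the assumption $\dim A_c\geqslant4$ has played no role. It enters through the following lemma.

\begin{lemma}\label{LemmaDimension}
Fix a colour $c$ and put $n=\dim A_c$. For every finite dimensional right $A$-module $Y$ and every $i\geqslant0$ we have
$$2\dim(Y\otimes_AQ_{i+1})\leqslant(n-2)\dim(Y\otimes_AQ_i).$$
If $A_c$ is Frobenius, then $\dim(Y\otimes_AQ_{i+1})=\dim(Y\otimes_AQ_i)$.
\end{lemma}
\begin{proof}
We have $Y\otimes_AQ_i\cong(Y\otimes_AQ_{i+1})\otimes_{A_c}(P_{i+1}\otimes_AQ_i)$. Moreover, $(P_{i+1}\otimes_AQ_i)^*\cong\End_A(Q_i)\cong A_c$, so that $P_{i+1}\otimes_AQ_i\cong A_c^*$ as a left $A_c$-module. If $A_c$ is Frobenius, this module is free of rank one. This gives the equality, and the inequality follows since $n\geqslant4$.

Suppose that $A_c$ is not Frobenius. Then its radical is nonzero. Both sides of the inequality are additive on exact sequences, so we may assume that $Y$ is simple. Then $Y\otimes_AQ_i$ and $Y\otimes_AQ_{i+1}$ are simple $A_c$-modules with the same division algebra of endomorphisms. Let $m$ and $m'$ be their dimensions over it. We have to show that $2m'\leqslant(n-2)m$, which is clear if $m'\leqslant m$. If $m'>m$, the two modules are not isomorphic and $m'\geqslant2$. Hence $n\geqslant m'^2+m^2+1\geqslant2m'+2$.
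\end{proof}

The spaces $E(w)$ can be calculated one letter at a time. If the last two letters of $w=w'X$ do not form an ascent, then $E(w)=E(w')\otimes X$. If $w=vX_a^cX_{a+1}^c$, the last cup induces by (W1) a map
$$\theta_w\colon E(v)\to E(vX_a^c)\otimes X_{a+1}^c,$$
and $E(w)$ is the cokernel of $\theta_w$. When $a$ is even, the target of $\theta_w$ is a right $A_c$-module.

\begin{lemma}\label{LemmaInjective}
For every partial word $w=vX_a^cX_{a+1}^c$ the map $\theta_w$ is injective. If $a$ is even, then moreover
\begin{equation}\label{EqExpansion}
\dim\bigl(\theta_w(U)A_c\bigr)\geqslant2\dim U\quad\text{for every subspace }U\subseteq E(v).
\end{equation}
\end{lemma}
\begin{proof}
We use induction on $|w|$ and put $n=\dim A_c$. All the letters displayed below have the colour $c$. Note that~\eqref{EqExpansion}, applied to $U=\ker\theta_w$, implies injectivity.

\textit{Odd $a$.} Let $w=vQ_iP_{i+1}$. Put $N=E(v)\otimes_AQ_i$, so that $E(vQ_i)=N/N_0$. Here $N_0=\im\theta_{vQ_i}$ if $v$ ends with $P_i$, and $N_0=0$ otherwise. If $N'$ is an $A_c$-submodule of $N$, then $(N'\cap N_0)A_c\subseteq N'$. By~\eqref{EqExpansion} for $vQ_i$ we get $\dim N'\geqslant2\dim(N'\cap N_0)$, that is,
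\begin{equation}\label{EqHalf}
\dim N'\leqslant2\dim\bigl((N'+N_0)/N_0\bigr).
\end{equation}
The map
$$\theta_w\colon E(v)\to E(vQ_i)\otimes P_{i+1}=\Hom(Q_i,N/N_0)$$
sends $y$ to $q\mapsto y\otimes q+N_0$. For a subspace $U\subseteq E(vQ_i)$ let $Y_U:=\theta_w^{-1}(U\otimes P_{i+1})$. This is an $A$-submodule of $E(v)$, and $Y_U\otimes_AQ_i$ is an $A_c$-submodule of $N$ whose image in $N/N_0$ lies in $U$. By~\eqref{EqHalf},
\begin{equation}\label{EqPreimage}
\dim(Y_U\otimes_AQ_i)\leqslant2\dim U.
\end{equation}
For $U=0$ this gives $\ker\theta_w=0$.

\textit{Even $a$.} Let $w=vP_jQ_j$. If the last letter of $v$ does not form an ascent with $P_j$, or $v$ is empty, the target of $\theta_w$ is $E(v)\otimes A_c$ and $\theta_w(y)=y\otimes1$. Then $\theta_w(U)A_c$ has dimension $n\dim U$.

Otherwise $j=i+1$ and $v=v'Q_i$. By the previous case, applied to $v'Q_iP_{i+1}$, the module $E(v')$ is embedded in $E(v)\otimes P_{i+1}$, and the quotient is $E(vP_{i+1})$. Let $U\subseteq E(v)$ and let $Y_U\subseteq E(v')$ be defined as in that case. The image of $U\otimes P_{i+1}$ in $E(vP_{i+1})$ is $(U\otimes P_{i+1})/Y_U$. The cup generates $P_{i+1}\otimes_AQ_{i+1}\cong A_c$ as a right $A_c$-module. Therefore
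$$\theta_w(U)A_c\cong\bigl((U\otimes P_{i+1})/Y_U\bigr)\otimes_AQ_{i+1}.$$
By Lemma~\ref{LemmaDimension} and~\eqref{EqPreimage}, the dimension of this space is
$$n\dim U-\dim(Y_U\otimes_AQ_{i+1})\geqslant n\dim U-(n-2)\dim U=2\dim U.\qedhere$$
\end{proof}

We can now show that the only linear relations between cups are those given by (W1). For $y\in M(w/s)$ we denote by $y_s$ the corresponding element of $\bigoplus_sM(w/s)$.

\begin{proposition}\label{PropositionSyzygies}
Let $w$ be a partial word. The kernel of the map $\sum_s\iota_s\colon\bigoplus_sM(w/s)\to M(w)$ is spanned by the elements
\begin{equation}\label{EqSyzygy}
(\iota_{s'}z)_s-(\iota_sz)_{s'},
\end{equation}
where $s,s'$ are disjoint ascents of $w$ and $z\in M(w/s/s')$. If $w$ is a word, the analogous statement holds for the map $\sum_t\pi_t^*\colon\bigoplus_tM(w/t)^*\to M(w)^*$.
\end{proposition}
\begin{proof}
We use induction on $|w|$. Let $w=w'X$. Tensoring with $X$ is exact, so an element of the kernel which involves only ascents of $w'$ is a combination of the elements~\eqref{EqSyzygy}. It remains to consider the case when $w=vX_a^cX_{a+1}^c$ ends with an ascent $s_0$ and the given element of the kernel has a component $y\in M(w/s_0)=M(v)$. The other components are mapped to zero in $E(w')\otimes X$, so $\theta_w$ kills the class of $y$. By Lemma~\ref{LemmaInjective}, this class is zero, that is, $y=\sum_s\iota_sz^{(s)}$, where $s$ runs over the ascents of $v$. These ascents are disjoint from $s_0$. Subtracting the elements $(\iota_sz^{(s)})_{s_0}-(\iota_{s_0}z^{(s)})_s$, we make $y=0$ and return to the first case.

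By (W3), the second statement is the first one for $w^\vee$.
\end{proof}

\subsection{A basis}\label{SectionBasis}

Filter $K(A,B)$ by the length of words. If $x\in\im\iota_s$ or $\xi\in\im\pi_t^*$, the relations~\eqref{EqRelations} express $[\xi,x]$ through a shorter word. Since $M(w)^*/\sum_t\im\pi_t^*=Z(w)^*$, we obtain a surjection
\begin{equation}\label{EqGraded}
\bigoplus_{w\text{ a word}}Z_A(w)^*\otimes E_B(w)\longrightarrow\operatorname{gr}K(A,B).
\end{equation}

\begin{theorem}\label{TheoremBasis}
For all admissible algebras $A$ and $B$ the map~\eqref{EqGraded} is bijective. Thus, if for each word $w$ we choose elements $\xi_{w,p}\in M_A(w)^*$ restricting to a basis of $Z_A(w)^*$ and elements $x_{w,q}\in M_B(w)$ lifting a basis of $E_B(w)$, then the elements $[\xi_{w,p},x_{w,q}]$ form a basis of $K(A,B)$. In particular, $K(A,B)\ne0$.
\end{theorem}
\begin{proof}
Let $I_k\subseteq T$ be the span of the relations attached to words of length at most $k$. We claim that a relation attached to $w$ whose component in $M_A(w)^*\otimes M_B(w)$ vanishes belongs to $I_{|w|-2}$.

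Put $U_0=M_A(w)^*$, $U_1=\bigoplus_tM_A(w/t)^*$, $V_0=M_B(w)$ and $V_1=\bigoplus_sM_B(w/s)$. Denote by $\partial$ both maps $U_1\to U_0$ and $V_1\to V_0$ of Proposition~\ref{PropositionSyzygies}. By~\eqref{EqRelations}, the relations attached to $w$ are the elements $\lambda(r)-\mu(r)$ with $r\in(U_1\otimes V_0)\oplus(U_0\otimes V_1)$. Here $\lambda=\partial\otimes\id+\id\otimes\partial$ takes values in $U_0\otimes V_0$, and
$$\mu(\zeta_t\otimes x)=[\zeta,\pi_tx],\qquad\mu(\xi\otimes y_s)=[\iota_s^*\xi,y].$$
Choosing complements to the kernels and images of the maps $\partial$, we see that $\ker\lambda$ is spanned by $U_0\otimes\ker\partial$, by $\ker\partial\otimes V_0$, and by the elements $u\otimes\partial v-\partial u\otimes v$ with $u\in U_1$, $v\in V_1$. We show that $\mu$ maps each of these into $I_{|w|-2}$. All the congruences below are modulo $I_{|w|-2}$.

By Proposition~\ref{PropositionSyzygies}, the space $U_0\otimes\ker\partial$ is spanned by tensor products of some $\xi$ with an element~\eqref{EqSyzygy}. Such a product is mapped to
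$$[\iota_s^*\xi,\iota_{s'}z]-[\iota_{s'}^*\xi,\iota_sz]\equiv[\iota_{s'}^*\iota_s^*\xi,z]-[\iota_s^*\iota_{s'}^*\xi,z]=0$$
by (W1). The space $\ker\partial\otimes V_0$ is treated in the same way, using the second part of the proposition. Finally, for $u=\zeta_t$ and $v=y_s$ we have
$$\mu(u\otimes\partial v-\partial u\otimes v)=[\zeta,fy]-[f^*\zeta,y],\qquad f=\pi_t\iota_s.$$
If $s$ and $t$ have a common letter, then $f=\id$ for both $A$ and $B$ by (W2), and this element is zero. Otherwise $f=\iota_s\pi_t$ factors through the word $w/s/t$, and
$$[\zeta,\iota_s\pi_ty]\equiv[\iota_s^*\zeta,\pi_ty]\equiv[\pi_t^*\iota_s^*\zeta,y].$$
This proves the claim.

Now let $0\ne r\in I$ and take the least $k$ with $r\in I_k$. Modulo $I_{k-2}$ we can write $r=\sum_{|w|=k}r_w$, where $r_w$ is attached to $w$. By the claim and the minimality of $k$, the component of $r$ of length $k$ is nonzero. It is the sum of the leading components of the $r_w$, so it lies in the sum of the spaces $\im\lambda$. Thus the leading components of all elements of $I$ lie in $\bigoplus_w\im\lambda$. Since the cokernel of $\lambda$ is $Z_A(w)^*\otimes E_B(w)$, the map~\eqref{EqGraded} is injective. The empty word shows that $1\ne0$ in $K(A,B)$.
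\end{proof}

The elements $\xi_{w,p}$ and $x_{w,q}$ may be chosen among the tensor products of basis vectors associated with two-letter words. The basis then consists of monomials in the generators. For Frobenius algebras these monomials are easy to count.

\begin{corollary}\label{CorollaryDimensions}
Let $A$ be a Frobenius algebra of dimension $n\geqslant4$, with one colour. Define $d_0=1$, $d_1=\sqrt n$ and $d_{\ell+1}=\sqrt n\,d_\ell-d_{\ell-1}$. Cut a word $w$ into maximal segments of the form $X_aX_{a+1}\cdots X_{a+\ell-1}$. Then $\dim E(w)$ is the product of the numbers $d_\ell$ over these segments. The same formula with the segments $X_{a+\ell-1}\cdots X_{a+1}X_a$ gives $\dim Z(w)$.
\end{corollary}
\begin{proof}
By Lemma~\ref{LemmaDimension}, $\dim(Y\otimes_AQ_i)=\dim Y$ for all $Y$ and $i$. In particular, $\dim P_i=n$. Put $d(w)=\dim E(w)$ if $|w|$ is even and $d(w)=\dim E(w)/\sqrt n$ if $|w|$ is odd. Then $d(wX)=\sqrt n\,d(w)$ unless $wX$ ends with an ascent, while $d(vX_aX_{a+1})=\sqrt n\,d(vX_a)-d(v)$ by Lemma~\ref{LemmaInjective}. This proves the first formula. The second follows from $Z(w)^*\cong E(w^\vee)$.
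\end{proof}

\begin{example}
For $w=(X_0X_1)^k$, $k\geqslant1$, we have $M(w)=A^{\otimes k}$, $\dim E(w)=(n-1)^k$ and $\dim Z(w)=n(n-1)^{k-1}$. These words, with the relations attached to them, present Tambara's universal coacting bialgebra~\cite{Tambara}. By Theorem~\ref{TheoremBasis}, this bialgebra embeds in $\aut(A)$.
\end{example}

\begin{remark}
For $n=2$ one has $d_4=-1$, and for $n=3$ one has $d_6=-1$. So Lemma~\ref{LemmaInjective} is false in these dimensions, and our results do not cover them.
\end{remark}

\section{Comodules}\label{SectionComodules}

\subsection{Monoidal equivalences}

We use the following theorem of Bichon~\cite[Theorem~2.12]{Bichon}, which builds on Schauenburg's theory of bi-Galois objects~\cite{Schauenburg}. If all the algebras $K(A,B)$ of a cogroupoid are nonzero, then the cotensor product $Y\mapsto Y\mathbin{\square}_{K(A)}K(A,B)$ is an $F$-linear monoidal equivalence from $\Comod K(A)$ to $\Comod K(B)$. Its monoidal structure is induced by the multiplication in $K(A,B)$.

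\begin{theorem}\label{TheoremEquivalence}
Let $A$ and $B$ be admissible algebras with the same set of colours. There are an $F$-linear monoidal equivalence $\Phi\colon\Comod K(A)\to\Comod K(B)$ and isomorphisms $M_B(w)\cong\Phi(M_A(w))$ for all words $w$, compatible with tensor products, cups and caps. In particular, $\Phi(A)\cong B$ as algebras in $\Comod K(B)$.
\end{theorem}
\begin{proof}
By Proposition~\ref{PropositionCogroupoid} and Theorem~\ref{TheoremBasis}, the functor $\Phi=-\mathbin{\square}_{K(A)}K(A,B)$ is a monoidal equivalence. Let $(y_i)$ and $(\xi_i)$ be dual bases for $M_A(w)$ and define
$$\alpha_w\colon M_B(w)\to\Phi(M_A(w)),\qquad x\mapsto\sum_iy_i\otimes[\xi_i,x].$$
By the definition of $\Delta$, this map takes values in the cotensor product and is colinear. The maps $\alpha_w$ are compatible with tensor products by the definition of the multiplication, and with cups and caps by~\eqref{EqRelations}. In particular, they are compatible with $\ev$ and $\coev$. This says that the transpose of $\alpha_{w^\vee}$ is inverse to $\alpha_w$.
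\end{proof}

\begin{corollary}\label{CorollaryCharacterization}
An algebra $B$ of finite dimension at least $4$ is self-injective if and only if there is an $F$-linear monoidal equivalence $\Comod\aut(F^4)\to\Comod\aut(B)$ that takes the algebra $F^4$ to the algebra $B$.
\end{corollary}
\begin{proof}
Necessity follows from Theorems~\ref{TheoremUniversal} and~\ref{TheoremEquivalence}. Conversely, the proof of Lemma~\ref{LemmaDuals} constructs $\tau(A)$ from the algebra $A$ by means of duals, tensor products, kernels and images in the category of comodules. A monoidal equivalence preserves all of these. Since $\tau(F^4)=F^4$, we get $\tau(B)=B$, and Corollary~\ref{CorollaryTrace} applies.
\end{proof}

\subsection{Simple comodules}

For a word $w$, both $Z(w)$ and $E(w)$ are $K(A)$-comodules. Let $L(w)$ be the image of the natural map $j_w\colon Z(w)\to E(w)$.

\begin{theorem}\label{TheoremSimple}
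Let $A$ be admissible. The comodules $L(w)$, where $w$ runs over all words, are absolutely simple and pairwise non-isomorphic, and every simple $K(A)$-comodule is isomorphic to one of them. The Grothendieck ring of finite dimensional $K(A)$-comodules is the free associative ring on the classes of $P_i^c\otimes_AQ_j^{c'}$, where $i,j\geqslant0$ and $c,c'\in C$.
\end{theorem}
\begin{proof}
We first show that $L(w)\ne0$. By Theorem~\ref{TheoremEquivalence}, it suffices to check this for one admissible algebra. Take $\End(W)$, where $W=\bigoplus_cW_c$ with $\dim W_c=2$ and $e_c$ is the projection onto $W_c$. Then $P_i^c=W_c\otimes W^*$ and $Q_i^c=W\otimes W_c^*$. So $M(w)$ is a tensor product of spaces $W_c$ and $W_{c'}^*$ taken alternately. A cup inserts the canonical element and a cap contracts two adjacent factors. Choose a basis $f_1,f_2$ in each $W_c$. The basis tensor $f_1\otimes f_2^*\otimes\dots\otimes f_1\otimes f_2^*$ is killed by all caps, and the corresponding coordinate function vanishes on the images of all cups. Hence $L(w)\ne0$.

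Regard comodules as $K(A)^*$-modules, and let $f\colon E(w)\to Z(w)$ be any linear map. By Theorem~\ref{TheoremBasis}, there is $\varphi\in K(A)^*$ that acts on $M(w)$ as the composition
$$M(w)\to E(w)\xrightarrow{\ f\ }Z(w)\subseteq M(w)$$
and annihilates $M(v)$ for all words $v\ne w$ with $|v|\leqslant|w|$. It acts on $E(w)$ as $j_wf$. Varying $f$, we obtain all linear operators on $L(w)$. Thus $L(w)$ is absolutely simple and is not isomorphic to $L(v)$ for such $v$.

The comodule $M(w)/Z(w)$ embeds in $\bigoplus_tM(w/t)$, and $\ker j_w$ is a subquotient of $\bigoplus_sM(w/s)$. By induction, $L(w)$ occurs once in a composition series of $M(w)$, and the other factors are $L(v)$ with $|v|<|w|$. Every simple comodule embeds in $K(A)$, which is a sum of homomorphic images of the $M(w)$. So there are no other simple comodules. It also follows that the classes of the $M(w)$ form a $\mathbb Z$-basis of the Grothendieck ring. They multiply by concatenation of words, which proves the last assertion.
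\end{proof}

\section{Applications}

\subsection{Cosupports of coactions and of actions}\label{SectionCosupport}

For an admissible algebra $A$ let $V_A$ be the set of all $f\in\End(A)$ such that $f(e_cAe_{c'})\subseteq e_cAe_{c'}$ for all $c,c'$, and $f(e_c)=\lambda e_c$ for all $c$ and some $\lambda\in F$ independent of $c$. If there is one colour, the only condition is $f(1)\in F1$. A coaction fixing the $e_c$ obviously has its cosupport inside $V_A$. We show that there are no further restrictions.

\begin{theorem}\label{TheoremCosupport}
The cosupport of $\rho_A$ equals $V_A$, and $A$ is $K(A)$-simple.
\end{theorem}
\begin{proof}
The dimension of the cosupport is that of the space spanned by the matrix coefficients of $\rho_A$. Put $n_{cc'}=\dim e_cAe_{c'}$. The word $P_0^cQ_0^{c'}$ has no descent, and it has an ascent exactly when $c=c'$. By Theorem~\ref{TheoremBasis}, applied to these words and to the empty word, the space of coefficients has dimension
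$$1+\sum_cn_{cc}(n_{cc}-1)+\sum_{c\ne c'}n_{cc'}^2=\dim V_A.$$
This proves the first assertion.

A nonzero costable ideal contains a nonzero element of some $e_cAe_{c'}$ and is $V_A$-invariant. So it contains $e_c$ if $c=c'$, and the whole of $e_cAe_{c'}$ if $c\ne c'$. As $Ae_cA=Ae_{c'}A=A$, it equals $A$.
\end{proof}

A coaction with cosupport $V_A$ sends each $e_c$ to $e_c\otimes g$, where $g$ is a group-like idempotent, so $g=1$. Hence $K(A)$ is the universal Hopf algebra of $\rho_A$ in the sense of~\cite{AGV}.

A ring is \textit{weakly finite} if every square matrix over it that has a one-sided inverse is invertible. Skryabin~\cite[Theorem~4.2]{Skryabin} proved that a finite dimensional $H$-simple comodule algebra over a weakly finite Hopf algebra $H$ is Frobenius.

\begin{corollary}\label{CorollaryNoAction}
Let $A$ be an admissible algebra which is not Frobenius. Then $K(A)$ is not weakly finite, and no action of a Hopf algebra on $A$ is support equivalent to $\rho_A$.
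\end{corollary}
\begin{proof}
The first assertion follows from Theorem~\ref{TheoremCosupport} and Skryabin's theorem. An action of $H$ with cosupport $V_A$ is unital by~\cite[Section~4.1]{AGV}, since $1$ is a common eigenvector. So it comes from a coaction of the finite dual $H^\circ$ with the same invariant subspaces, and $A$ is $H^\circ$-simple. But $H^\circ\subseteq H^*$ embeds in a product of finite dimensional algebras and is therefore weakly finite, a contradiction.
\end{proof}

Gordienko and Pekarsky~\cite{GP} found coactions whose cosupport is not realized by an action on the matrix algebras $M_n(F)$, $n\geqslant14$. Corollary~\ref{CorollaryNoAction} provides such a coaction on every self-injective algebra of dimension at least $4$ that is not Frobenius, for instance on Nakayama's $9$-dimensional algebra (see~\cite[\S16]{Lam}).

\subsection{Polynomial identities}\label{SectionPI}

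Let $A$ be a finite dimensional $H$-comodule algebra with cosupport $V$. Its polynomial identities are the identities with respect to the action of $H^*$; see~\cite{GordienkoCostability}. The \textit{$n$th codimension} $c_n^{H^*}(A)$ is the dimension of the space of $n$-linear maps $A^n\to A$ spanned by
\begin{equation}\label{EqMonomial}
(x_1,\dots,x_n)\mapsto f_1(x_{\sigma(1)})\cdots f_n(x_{\sigma(n)}),\qquad f_i\in V,\ \sigma\in S_n.
\end{equation}
For a group algebra $H$ these are the graded codimensions. For the coaction associated with an action they are the codimensions considered in~\cite[Section~5.4]{AGV}. The \textit{PI-exponent} is $\lim_{n\to\infty}\sqrt[n]{c_n^{H^*}(A)}$.

\begin{theorem}\label{TheoremExponent}
Over every field there exist a Hopf algebra $H$ and an $H$-simple associative $H$-comodule algebra $A$ of dimension $43$ such that
$$\lim_{n\to\infty}\sqrt[n]{c_n^{H^*}(A)}=22+2\sqrt{110}.$$
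\end{theorem}
\begin{proof}
Let $R$ be the path algebra of the oriented cycle with three vertices, modulo all paths of length two. It is self-injective. Its indecomposable projective modules $R_i$, $i\in\mathbb Z/3\mathbb Z$, can be numbered so that $\dim\Hom_R(R_i,R_j)$ is $1$ for $i\in\{j,j+1\}$ and $0$ otherwise. Put
$$G_1=R_1^2\oplus R_2\oplus R_3,\qquad G_2=R_1\oplus R_2^2\oplus R_3,\qquad A=\End_R(G_1\oplus G_2),$$
and let $e_1,e_2$ be the projections onto $G_1$ and $G_2$. Then
$$\dim e_1Ae_1=\dim e_2Ae_2=\dim e_1Ae_2=11,\qquad\dim e_2Ae_1=10.$$
Both $G_1$ and $G_2$ are progenerators, so $A$ is admissible with two colours. Take $H=K(A)$. By Theorem~\ref{TheoremCosupport}, the algebra $A$ is $H$-simple and the cosupport is $V_A$.

Grade $A$ by $\mathbb Z$, giving $e_1Ae_2$ the degree $1$, $e_2Ae_1$ the degree $-1$ and the diagonal blocks the degree $0$. Choose a basis $\mathcal B$ of $A$ that contains $e_1,e_2$ and is a union of bases of the four blocks. The number $N_j(n)$ of tuples in $\mathcal B^n$ of total degree $j$ is the coefficient of $t^j$ in $(22+11t+10t^{-1})^n$. The operators from $V_A$ preserve the grading. So the maps~\eqref{EqMonomial} vanish on all tuples of total degree other than $-1,0,1$, and
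\begin{equation}\label{EqUpper}
c_n^{H^*}(A)\leqslant43\bigl(N_{-1}(n)+N_0(n)+N_1(n)\bigr).
\end{equation}

For the lower bound choose $y\in e_1Ae_2$ and $y'\in e_2Ae_1$ such that $yy'$ is a projection of $G_1$ onto a summand $R_1$. Let $b^*$, $b\in\mathcal B$, be the coordinate functions. For $b\in\mathcal B\setminus\{e_1,e_2\}$ define $f_b(x)=b^*(x)z$, where $z$ is the one of $e_1,e_2,y,y'$ that lies in the same block as $b$. For $b\in\{e_1,e_2\}$ define $f_b(x)=e_1^*(x)e_1+e_2^*(x)e_2$. All these operators belong to $V_A$.

Let $(b_1,\dots,b_n)\in\mathcal B^n$ have total degree $0$ and at least one entry of degree $1$. Multiply the elements $f_{b_i}(x_i)$ in the following order: first those with $b_i\in e_1Ae_1$, then one with $\deg b_i=1$, then those with $b_i\in e_2Ae_2$, and then the remaining ones with the degrees $-1,1,\dots,1,-1$. Since $y=e_1ye_2$ and $yy'$ is an idempotent, the product equals
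$$b_1^*(x_1)\cdots b_n^*(x_n)\,yy'.$$
For different tuples these maps are linearly independent. Therefore
\begin{equation}\label{EqLower}
c_n^{H^*}(A)\geqslant N_0(n)-22^n.
\end{equation}

Substituting $t=\sqrt{10/11}\,e^{i\alpha}$, we obtain
$$N_j(n)=\Bigl(\frac{11}{10}\Bigr)^{j/2}\frac1{2\pi}\int_{-\pi}^{\pi}\bigl(22+2\sqrt{110}\cos\alpha\bigr)^ne^{-ij\alpha}\,d\alpha.$$
The function $22+2\sqrt{110}\cos\alpha$ is positive and has the maximum $d=22+2\sqrt{110}$. Hence $N_j(n)\leqslant2d^n$ for $|j|\leqslant1$, and $\sqrt[n]{N_0(n)}\to d$. The theorem follows from~\eqref{EqUpper} and~\eqref{EqLower}.
\end{proof}

\begin{remark}
The irrationality comes from the imbalance between the components of degrees $1$ and $-1$, as it does for the semigroup graded algebras in~\cite{GordienkoSemigroup, GJJ}. The point of the theorem is that such an imbalance can occur in an $H$-simple algebra for a Hopf algebra $H$. The Nakayama permutation of $R$ is a $3$-cycle, and the $R_i$ occur in $G_1\oplus G_2$ with the multiplicities $3,3,2$. So $A$ is not Frobenius, and by Corollary~\ref{CorollaryNoAction} this coaction is not support equivalent to an action.
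\end{remark}

\subsection{Algebras that are not self-injective}\label{SectionWild}

If $A$ is not self-injective, the ideal $\tau(A)$ is proper, and it can give rise to many other costable subspaces. We use this to encode an arbitrary finitely presented group in $\aut(A)$. Encodings of such groups by universal groups of gradings were given by Gordienko and Schnabel~\cite{GS}. There the support is prescribed, whereas $\aut(A)$ takes all coactions into account.

\begin{theorem}\label{TheoremWild}
For every finitely presented group $G$ there exist a finite dimensional local algebra $A$, whose radical $J$ satisfies $J^3=0$, and Hopf algebra homomorphisms
$$FG\to\aut(A)\to FG$$
whose composition is the identity. For a suitable $A$ no algorithm decides whether a given product of matrix coefficients of the universal coaction and their images under $S$ equals $1$.
\end{theorem}
\begin{proof}
Adding generators for the inverses and redundant relators, we may assume that $G=\langle\Sigma\mid u_1,\dots,u_m\rangle$, where the $u_r$ are positive words of length at least $2$ and $u_m=u_1u_1$. Take the symbols $z_0$, $z_s$ for $s\in\Sigma$, $z_\infty$, and $y_{r,j}$ for $1\leqslant r\leqslant m$, $0\leqslant j<|u_r|$. Let $M$ be their number and $N=2M$. Enumerate them as $x_{M+1},\dots,x_N$ in such a way that $z_0$ precedes all $z_s$, all $z_s$ precede $z_\infty$, and $y_{r,j}$ precedes $y_{r,j+1}$. Add new symbols $x_1,\dots,x_M$. Define a non-increasing function by $f(j)=N-j$ for $j\leqslant M$ and $f(j)=N+1-j$ for $j>M$.

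Let $A$ be generated by $x_1,\dots,x_N$ subject to the following relations. All products of three generators are zero, $x_ix_j=0$ for $i\leqslant f(j)$, and for each relator $u_r=s_1\cdots s_k$
\begin{equation}\label{EqWildRelations}
y_{r,j-1}z_{s_j}=y_{r,j}z_0\quad(1\leqslant j<k),\qquad y_{r,0}z_\infty=y_{r,k-1}z_{s_k}.
\end{equation}
Each relation in~\eqref{EqWildRelations} has the form $x_ix_j=x_{i'}x_{j'}$ with $M<i<i'$ and $j>j'>M$, and no product occurs in two of them. So $1$, the $x_i$ and the distinct nonzero products $x_ix_j$ form a basis of $A$. Let $\rho$ be the coaction of $\aut(A)$.

\textit{The radical $J$ is costable.} The socle of $A$ contains $J^2$, which has dimension greater than one, so $A$ is not self-injective. The only simple module is a quotient of $A^*$, so $\tau=\tau(A)$ contains the right socle. By Corollary~\ref{CorollaryTrace}, $\tau$ is costable and $J^2\subseteq\tau\subseteq J$. If $\dim J/\tau\geqslant2$, the same argument applies to the local comodule algebra $A/\tau$, whose socle is $J/\tau$. It gives $\tau(A/\tau)=J/\tau$, so $J$ is costable. If $\dim J/\tau\leqslant1$, then $\tau$ contains a nonzero linear combination of $x_{N-1}$ and $x_N$, and the square of this element is nonzero. Then $\tau^2$ is a nonzero costable subspace of $J^2$, and its left annihilator $J$ is costable.

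\textit{A costable flag.} Now $V=J/J^2$ is a comodule and the multiplication $V\otimes V\to J^2$ is colinear. Let $V_j$ be the span of $x_1,\dots,x_j$ in $V$. For a fixed right factor, the nonzero products of generators are distinct basis elements. Hence the left annihilator of $V_j$ in $V$ is $V_{f(j)}$. Iterating $f$, we get the sequence $N,1,N-1,2,\dots,M+1,M$. So all $V_j$ are subcomodules. The coefficient $g(x_i)$ of $x_i$ in $\rho(x_i)$ is therefore the group-like element attached to $V_i/V_{i-1}$.

\textit{The homomorphisms.} Let $b=x_ix_j=x_{i'}x_{j'}$ be one of the relations~\eqref{EqWildRelations}. Since $i'>i$, the subcomodule $V_{i-1}V_j+V_iV_{j-1}$ is spanned by the basis elements of $V_iV_j$ other than $b$. So the coefficient of $b$ in $\rho(b)$ is $g(x_i)g(x_j)$. Since $j>j'$, the same argument shows that it is $g(x_{i'})g(x_{j'})$. Put $h_s=g(z_s)g(z_0)^{-1}$ for $s\in\Sigma\cup\{\infty\}$. Then~\eqref{EqWildRelations} yields
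$$g(y_{r,j})=g(y_{r,j-1})h_{s_j},\qquad g(y_{r,0})h_\infty=g(y_{r,k-1})h_{s_k}.$$
Hence $h_{s_1}\cdots h_{s_k}=h_\infty$ for every relator. As $u_m=u_1u_1$, we get $h_\infty^2=h_\infty$ and $h_\infty=1$. Thus $s\mapsto h_s$ defines a Hopf algebra homomorphism $FG\to\aut(A)$.

On the other hand, $A$ is $G$-graded by $\deg z_s=s$ and $\deg y_{r,j}=s_1\cdots s_j$, all the other generators having degree $1$. This grading gives a homomorphism $\aut(A)\to FG$ with $g(x_i)\mapsto\deg x_i$, and so $h_s\mapsto s$. This proves the first assertion.

Finally, $h_s=g(z_s)S(g(z_0))$ and $h_s^{-1}=g(z_0)S(g(z_s))$, and a word in these elements equals $1$ in $\aut(A)$ if and only if the corresponding word equals $1$ in $G$. By the Novikov--Boone theorem (see~\cite[Chapter~12]{Rotman}), we can take a group $G$ with an unsolvable word problem.
\end{proof}

\end{document}
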